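\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\epsilon}
\newcommand{\df}{\textbf}
\newcommand{\solve}{\text{\tt Solve}}
\newcommand{\grow}{\text{\tt Grow}}
\newcommand{\vol}{\text{\tt Vol}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\lp}{\log\tfrac1p}

\begin{document}

\begin{center}
{\LARGE\bf The phase diagram of jigsaw percolation\\[2mm] in all dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We find the order of the critical probability for jigsaw percolation on the torus $\bZ_n^d$, for every $d\ge2$ and every value of the verification, link and exemption thresholds $\sigma,\tau,\theta$. This answers a question of Gravner and Sivakoff. When $\tau\le 2$ and $\tau<\theta\le d$ there are three scaling laws, selected by the sign of $(\theta-2)(d-\theta+1)-d\sigma$. Two of them occur only in dimension six and higher, and have corrections by powers of $\log\log n$. The main tool is an estimate, sharp up to a constant in the exponent, for the probability that bootstrap percolation creates a cluster of a given volume. We also compute the exact critical constant for $d=\tau=2<\theta$.

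\medskip
\noindent 2020 {\it Mathematics Subject Classification\/}: 60K35

\smallskip
\noindent{\it Key words and phrases\/}: jigsaw percolation, bootstrap percolation, nucleation

\section{Introduction}

Place a piece of a puzzle at each vertex of $V=\bZ_n^d$, $d\ge 2$, and give each piece to a different person. Two graphs live on $V$. The \df{puzzle graph} is the nearest neighbor torus, and tells which pieces fit together. The \df{people graph} tells who knows whom, and contains each pair of vertices independently with probability $p$. An edge of both graphs is a \df{double edge}. Jigsaw percolation, introduced by Brummitt, Chatterjee, Dey and Sivakoff \cite{BCDS}, describes how these people assemble partial solutions.

We study the general form of the dynamics, due to Gravner and Sivakoff \cite{GS}. It has a \df{verification threshold} $\sigma\ge1$, a \df{link threshold} $\tau\ge 1$, and an \df{exemption threshold} $\theta\ge\tau$, which may be infinite. The case $\theta=1$ is trivial, so we assume $\theta\ge2$. The state is a partition of $V$ into \df{clusters}, initially singletons. Two clusters $W$ and $W'$ may merge if some $v\in W$, the \df{witness}, satisfies one of the following:
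\begin{itemize}
\item[(J1)] a double edge joins $v$ to $W'$;
\item[(J2)] $v$ has at least $\theta$ puzzle neighbors in $W'$;
\item[(J3)] $v$ has at least $\tau$ puzzle neighbors and at least $\sigma$ people neighbors in $W'$.
\end{itemize}
Let $\solve$ be the event that successive merges lead to the single cluster $V$. The \df{critical probability} $p_c$ is given by $\bP_{p_c}(\solve)=1/2$.

For $d=2$ and $\tau\le 2$ the order of $p_c$ was found in \cite{GS}, along with the exact constant when $\theta=2$. In higher dimensions that paper treats $\tau=1$, $\theta=\infty$, where $p_c$ has order $1/\log n$. Its last open problem asks for the scaling on $\bZ_n^3$ with $\theta=2,3$, and then on $\bZ_n^d$ in general. Subsequent work on jigsaw percolation has concerned random puzzles \cite{BRSS,CKM,BCKK,CG}. The corresponding question for $r$-neighbor bootstrap percolation was answered by Aizenman and Lebowitz \cite{AL}, Cerf and Cirillo \cite{CC}, and Cerf and Manzo \cite{CM}: the critical density has order $(\log_{(r-1)}n)^{-(d-r+1)}$, where $\log_{(j)}$ is the $j$-fold logarithm. The constants were later found in \cite{Hol1,BBDM}.

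We answer the question for all parameters. Below, $f\asymp g$ means that $f/g$ lies between two positive constants that depend only on the dimension and the thresholds.

\subsection{Results for the $d$-dimensional torus}

Our main theorem covers the range in which (J2) and (J3) both affect the scaling.

\begin{introthm}\label{main}
Assume $\tau\le2$ and $\tau<\theta\le d$. Put $a=d-\theta+1$ and $b=\theta-2$. Then, as $n\to\infty$,
$$
p_c\asymp
\begin{cases}
(\log n)^{-\frac{d\sigma+a}{\sigma(b+1)}} &\text{if }ab<d\sigma,\\[1mm]
(\log n)^{-\frac db}\,(\log\log n)^{\frac db} &\text{if }ab=d\sigma,\\[1mm]
(\log n)^{-\frac db}\,(\log\log n)^{\frac db-\frac a\sigma} &\text{if }ab>d\sigma.
\end{cases}
$$
\end{introthm}

On $\bZ_n^3$ the order is thus $(\log n)^{-3-2/\sigma}$ for $(\tau,\theta)=(1,2)$, and $(\log n)^{-(3+1/\sigma)/2}$ for $(\tau,\theta)=(1,3)$ or $(2,3)$. For $d\le5$ only the first law occurs. The other two first appear at $\sigma=1$, $\theta=4$, in dimensions six and seven respectively.

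Here is the reason for the trichotomy. Near a cluster of volume $k^d$, vertices that know $\sigma$ of its members have density about $q=(k^dp)^\sigma$, and they act as seeds for the $\theta$-neighbor rule. A cube of side $k$ consists of $k^b$ slices of dimension $a+1$. Each slice needs its own two-neighbor nucleus, which has probability about $\exp(-q^{-1/a})$. Doubling the cube therefore has logarithmic cost about
$$
k^bq^{-1/a}=p^{-\sigma/a}\,k^{\,b-d\sigma/a}.
$$
This is valid from the scale at which a nucleus first fits in a slice, $k\approx q^{-1/a}$, to the scale at which a typical slice contains one, $\log k\approx q^{-1/a}$. Depending on the sign of $ab-d\sigma$, the bottleneck is at the first scale, at the last, or is shared equally by all scales in between.

The next theorem completes the classification.

\begin{introthm}\label{rest}
As $n\to\infty$, the following hold for every $\sigma$.
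\begin{itemize}
\item[\rm(i)] If $\tau\le2$ and $\theta>d$, then $p_c\asymp1/\log n$.
\item[\rm(ii)] If $3\le\tau\le d$, or if $\tau=\theta=2$, then $p_c\asymp(\log_{(\tau-1)}n)^{-(d-\tau+1)}$.
\item[\rm(iii)] If $\tau>d$, then $1-p_c\asymp n^{-d/\beta}$, where $\beta=2^s(2d-s)$ and $s=\max\{2d+1-\tau,0\}$.
\end{itemize}
\end{introthm}

A standard influence inequality then shows that the transition is sharp whenever $\tau\le d$; see Proposition~\ref{sharp}. That argument does not identify leading constants.

\subsection{Results for the two-dimensional torus}

Let $g_\sigma(x)=-\log\bP(\mathrm{Poisson}(x)\ge\sigma)$ and $\lambda_\sigma=\int_0^\infty g_\sigma(x)\,dx$. For $d=\tau=2$, Theorem~8 of \cite{GS} states that
\begin{equation}\label{GS8}
\frac{\pi^2}6\le\liminf_n p_c\log n\le\limsup_n p_c\log n\le\frac{\pi^2}6+\frac{\lambda_\sigma}2,
\end{equation}
and that $p_c\log n\to\pi^2/6$ when $\theta=2$. Open problem (vi) there asks whether the bounds can be improved for $\sigma=1$. We close the gap for all $\sigma$.

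\begin{introthm}\label{plane}
If $d=\tau=2$ and $3\le\theta\le\infty$, then $p_c\log n\to\pi^2/6+\lambda_\sigma/2$. For $\sigma=1$ the limit is $\pi^2/4$.
\end{introthm}

\subsection{Results for bootstrap percolation}

In \df{$r$-neighbor bootstrap percolation} on $\bZ^d$, sites are initially occupied independently with probability $q$, and a site with $r$ occupied neighbors becomes occupied. A finite set is \df{filled} if the process restricted to it occupies all of it.

The lower bounds of \cite{CC,CM} control the diameter of a connected filled set. This is not enough for Theorem~\ref{main}, because a jigsaw cluster draws its strength from its volume. Long thin clusters are comparatively cheap, and useless. We need the price of volume, for clusters of arbitrary shape. Let $\Pi(m,q)$ be the probability that the origin lies in a connected filled set with between $m/2$ and $m$ sites.

\begin{introthm}\label{volume}
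Let $2\le r\le d$. There is a $c>0$ such that
$$
-\log\Pi(m,q)\asymp m^{\frac{r-2}d}\,q^{-\frac1{d-r+1}},
$$
uniformly over small $q$ and $q^{-d/(d-r+1)}\le m\le\exp(cq^{-1/(d-r+1)})$.
\end{introthm}

For $r=2$ this is essentially contained in \cite{AL}. For $r\ge3$ it appears to be new.

Section 2 compares jigsaw percolation, at all scales simultaneously, with bootstrap percolation whose density depends on the volume of the cluster. Section 3 adapts known bootstrap estimates to our setting, and Section 4 proves the volume estimate. The lower and upper bounds on $p_c$ for $\tau\le d$ are in Sections 5 and 6. Section 7 handles $\tau>d$, and Section 8 proves Theorem~\ref{plane}. We end with open problems.

\section{Preliminaries}

The words \emph{neighbor}, \emph{adjacent} and \emph{connected} refer to the lattice. Positive constants $c,C$ may change from line to line. We write $\exp^{(j)}$ for the $j$-fold exponential, with $\exp^{(0)}(x)=x$. A \df{Bernoulli set} of density $q$ contains each site independently with probability $q$. For increasing events we use the Harris inequality, and the BK inequality for disjoint occurrence \cite{BK}. We also use that at most $C^m$ connected sets of size at most $m$ contain a given site \cite[Lemma 3.5]{GS}.

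If $W$ and $W'$ may merge, then so may any two disjoint sets that contain them. Hence all maximal sequences of merges end in the same \df{final} partition \cite[Corollary 2.2]{GS}. Also, $\solve$ is increasing in the people graph and decreasing in the thresholds.

Double edges can be ignored in (J3), since (J1) applies whenever one of them is counted. In the \df{oriented model}, each lattice edge is double with probability $p$, and each ordered pair $(v,w)$ of distinct nonadjacent vertices carries an \df{arrow} $v\to w$ with probability $p$, all independently. Rule (J3) now asks for $\sigma$ arrows from $v$ into $W'$. The final partition again does not depend on the order of merges. The next proof is McDiarmid's replacement argument \cite{McD}.

\begin{lemma}\label{orient}
The probability of $\solve$ in the oriented model is at least $\bP_p(\solve)$.
\end{lemma}

\begin{proof}
Regard a people edge between nonadjacent $v,w$ as two arrows that are present or absent together, and make the two arrows independent, one pair at a time. Condition on everything except the current pair. Nothing changes unless $\solve$ holds with both arrows and fails with neither. In that case take a sequence of merges that solves the puzzle. The two arrows can be used only in the merge that unites $v$ with $w$, and that merge uses only arrows out of its witness. So one particular arrow suffices. The conditional probability of $\solve$ was $p$, and is now at least $p$.
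\end{proof}

All lower bounds on $p_c$ for $\tau\le d$ will be proved in the oriented model, which we construct as follows. First sample the double edges. Give each ordered pair $(v,u)$ of neighbors an infinite \df{deck} of independent cards, each equal to $1$ with probability $p$ and $0$ otherwise. At each step go through the undecided arrows in a fixed order. If $w$ lies in the current cluster of some neighbor $u$ of $v$, take the first such $u$ and decide $v\to w$ by the next card of the deck $(v,u)$. As $\tau\ge1$, this determines all allowed merges, and we perform the first of them. When none is allowed, decide the remaining arrows with fresh randomness. Every arrow is decided by an unseen card chosen on the basis of the past, so the arrows have the correct law.

For an integer $m\ge0$, call $v$ \df{$m$-open} if one of the $d$ edges $\{v,v+e_i\}$ is double, or if the top $m$ cards of its $2d$ decks contain at least $\sigma$ ones in total. Different vertices use disjoint sets of random variables.

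\begin{lemma}\label{deck}
Suppose that $\{v\}$ merges with a cluster $W'$, and $|W'|\le m$. Then $v$ is $m$-open, or $v=v'+e_i$ for some $0$-open $v'\in W'$, or $v$ has $\theta$ neighbors in $W'$.
\end{lemma}

\begin{proof}
For (J1) this is clear. In (J2) and (J3) the witness must be $v$, because $\theta\ge2$ and there are no arrows between neighbors. Consider (J3). An arrow from $v$ into $W'$ was decided by a deck $(v,u)$ with $u\in W'$. The cards drawn from that deck so far correspond to distinct vertices of $W'$, so there are at most $m$ of them. Hence $v$ is $m$-open.
\end{proof}

We next pass to blocks of side $2$, as is done for $d=2$ in \cite[Proposition 7.4]{GS}. In $\bZ^D$ let $Q=\{0,1\}^D$. For $A\subset\bZ^D$ and $r\ge2$, the \df{closure} $\cl A_r$ is the smallest set that contains $A+Q$, and contains every site that has neighbors in the set in $r$ different coordinate directions. For $X\subset\bZ^d$, let $\vol_r(X,m)$ be the event that there is a connected set $U\ni0$ with
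$$
2^{-d-1}m\le|U|\le m\quad\text{and}\quad U\subset\cl{X\cap U}_r.
$$
Put double edges and decks on all of $\bZ^d$, let $\phi(v)=(\lfloor v_i/2\rfloor)_{i\le d}$, and let $X_m$ be the image of the $m$-open vertices under $\phi$. The sequences $(1_{x\in X_m})_{m\ge0}$ are independent for different $x$, and $X_m$ is a Bernoulli set of density at most
\begin{equation}\label{qm}
q_m=2^d\big(dp+(2dmp)^\sigma\big).
\end{equation}

\begin{prop}\label{compare}
For any finite collection of integers $m_j\in[2,n/10]$,
$$
\bP_p(\solve)\le n^d\,\bP\Big(\bigcap_j\vol_\theta(X_{m_j},m_j)\Big).
$$
If $\tau\ge2$, then also $\bP_p(\solve)\le n^d\,\bP(\vol_\tau(X_0,m))$ for every integer $m\in[2,n/10]$.
\end{prop}

\begin{proof}
Assume that $\solve$ occurs in the oriented model. Start from $V$ and repeatedly pass to the larger of the two clusters that formed the current one. This gives a nested \df{chain} of clusters ending in a singleton $\{o\}$, in which consecutive sizes differ by at most a factor of $2$. For each $m\in[2,n/10]$ the chain contains a connected cluster $W$ with $m/2<|W|\le m$. We take a union bound over $o$, and identify the cube of radius $n/10$ about $o$ with the one about $0\in\bZ^d$.

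The set $U=\phi(W)$ is connected, contains $0$, and has the required size. Order the vertices of $W$ by the time they cease to be singletons, and order each $x\in U$ by the first vertex $v\in W\cap\phi^{-1}(x)$. In the first two cases of Lemma~\ref{deck} we have $x\in(X_m\cap U)+Q$. In the third, $v$ has $\theta$ earlier neighbors. These lie outside its block, and $v$ has only one such neighbor in each coordinate direction. So $x$ has earlier neighbors in $U$ in $\theta$ different directions. By induction $U\subset\cl{X_m\cap U}_\theta$.

If $\tau\ge2$, a singleton merges either through a double edge or with a cluster in which it has $\tau$ neighbors. The same induction gives $U\subset\cl{X_0\cap U}_\tau$.
\end{proof}

\section{Bootstrap percolation: droplets and cubes}

The methods of this section are known. Lemmas~\ref{AL} and~\ref{two} follow \cite{AL}. Lemma~\ref{tower} is a version of the slicing argument of \cite{CC,CM}, with slices of thickness one as in \cite{Hol2}. Lemma~\ref{fill} goes back to \cite{AL,Sch}. We give the proofs because our seeds $X+Q$ are dependent, and because we need the estimates in a specific form.

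Call a finite nonempty $A\subset\bZ^D$ an \df{$r$-droplet} if $\cl A_r$ is connected. Its \df{length} is the number of sites on a longest side of the smallest box containing $A+Q$. This box also contains $\cl A_r$. Let $\pi_{D,r}(t,q)$ be the probability that a Bernoulli set of density $q$ contains an $r$-droplet of length $t$ whose closure contains the origin. This is the probability of an increasing event that depends on finitely many sites.

\begin{lemma}\label{AL}
Every finite set $A$ can be partitioned into $r$-droplets whose closures are the components of $\cl A_r$. An $r$-droplet of length at least $s\ge2$ contains an $r$-droplet with length in $[s,3s]$.
\end{lemma}

\begin{proof}
Begin with the singletons of $A$, which are droplets of length $2$. Suppose that some site $v$ lies in one closure and in or next to another, or that $v$ lies in no closure but has neighbors in their union in $r$ directions. Unite all droplets whose closures contain $v$ or a neighbor of $v$. There are at least two of them. Their union is a droplet, since its closure grows from a connected set by adding adjacent sites. When no such $v$ remains we have the required partition. In one step the maximal length increases from $t$ to at most $2t+1$, which gives the second claim.
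\end{proof}

\begin{lemma}\label{two}
For $a\ge1$ and $\e>0$ there is a $\delta>0$ such that $\pi_{a+1,2}(t,q)\le\e^t$ whenever $2\le t\le\delta q^{-1/a}$.
\end{lemma}

\begin{proof}
There are at most $t^{2a+2}$ choices for the box of the droplet $A$. Cut the box into $t$ layers perpendicular to a longest side. The closure meets every layer, and the first site to appear in a layer must belong to $A+Q$. So $A$ meets each of $\lfloor t/2\rfloor\ge t/3$ disjoint pairs of layers. Thus $\pi_{a+1,2}(t,q)\le t^{2a+2}(2\delta^a)^{t/3}\le\e^t$ for small $\delta$.
\end{proof}

For a set $I$ of coordinates, an \df{$I$-slice} is a set $S=\{x:x_i=z_i\text{ for }i\in I\}$. A \df{family} consists of all slices with a given $I$ and a given $z\bmod2$. Let $A_S$ be the orthogonal projection to $S$ of the set of $x\in A$ for which $x+Q$ meets $S$. If $|I|\le r-2$, then
\begin{equation}\label{slice}
\cl A_r\cap S\subset\cl{A_S}_{r-|I|},
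\end{equation}
where the right side is computed in $S\cong\bZ^{D-|I|}$. Indeed, only $|I|$ directions lead out of $S$. If $X$ is Bernoulli with density $q$, then $X_S$ is Bernoulli with density at most $2^{|I|}q$. As $S$ runs over a family, the sets $X_S$ depend on disjoint parts of $X$.

\begin{lemma}\label{tower}
Let $a\ge1$, $r\ge2$, $D=a+r-1$ and $\e>0$. There is a $\delta>0$ such that $\pi_{D,r}(t,q)\le\e^t$ for all small $q$ and $2\le t\le\exp^{(r-2)}(\delta q^{-1/a})$.
\end{lemma}

\begin{proof}
The case $r=2$ is Lemma~\ref{two}. Let $r\ge3$ and $\pi'(s)=\pi_{D-1,r-1}(s,2q)$. For a small $\gamma$ chosen below, induction gives $\pi'(s)\le\gamma^s$ for $s\le T=\exp^{(r-3)}(\delta'(2q)^{-1/a})$. We may assume $T\ge6$. For $s>T$, Lemma~\ref{AL} gives $\pi'(s)\le(2s+1)^DT\gamma^{T/3}$. Therefore
$$
\eta:=\sum_{2\le s\le e^T}(2s+1)^D\pi'(s)^{1/2}\le\sum_{s\ge2}(2s+1)^D\gamma^{s/2}+e^T(3e^T)^{2D}T\gamma^{T/6},
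$$
which tends to $0$ with $\gamma$, uniformly in $T\ge6$.

Let $A\subset X$ be a droplet of length $t\le e^T$ with $0\in\cl A_r$. Slice perpendicularly to a longest side of its box. Some path in $\cl A_r$ from $0$ meets at least $t/2$ slices. By (\ref{slice}), there is a sequence of $N\ge t/2$ distinct components of the sets $\cl{A_S}_{r-1}$, each adjacent to the next, with $0$ in the first. They are the closures of disjoint $(r-1)$-droplets, of lengths $s_1,\dots,s_N\le t$. They contain sites $x_1=0,x_2,\dots,x_N$ with $\|x_{j+1}-x_j\|_\infty\le s_j$.

Fix the $x_j$ and $s_j$. By the BK inequality in either of the two families, the probability that such droplets exist is at most the product of $\pi'(s_j)$ over the $j$ that belong to that family. It is then at most the geometric mean $\prod_{j\le N}\pi'(s_j)^{1/2}$ of the two bounds. Summing, we get $\pi_{D,r}(t,q)\le D\sum_{N\ge t/2}\eta^N\le\e^t$ for small $\gamma$.
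\end{proof}

We turn to sufficient conditions for growth. The \df{cost} of an event is minus the logarithm of its probability. By the Harris inequality, the cost of an intersection of increasing events is at most the sum of their costs. Let $g(x)=-\log(1-e^{-x})$. The event that a Bernoulli set of density $q$ meets a given set of $M$ sites costs at most $g(Mq)$. The function $g$ is decreasing, and for fixed $\alpha\ge1$,
\begin{equation}\label{gsum}
\log\frac1y\le g(y)\le\sum_{j\ge1}g(yj^\alpha)\le Cy^{-1/\alpha}\qquad(y>0).
\end{equation}

A \df{$k$-cube} is a box each of whose sides has $k$ or $k+1$ sites. A $D$-dimensional $k$-cube can be built from its lowest \df{corner} by attaching \df{faces} one after another, with $D$ faces used to pass from $[1,j]^D$ to $[1,j+1]^D$. For each $1\le j\le k$ there are at most $D$ faces of \df{index} $j$, and these are $(D-1)$-dimensional $j$-cubes. Each site of a face has a neighbor in the part built before that face. We can decompose the faces in the same way, and so on. A face of \df{depth} $s$ then has dimension $D-s$, and each of its sites has $s$ neighbors that precede the whole face.

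\begin{lemma}\label{fill}
Let $a\ge1$, $r\ge2$, $D=a+r-1$ and $0<q\le1$. The event that $r$-neighbor bootstrap percolation fills a $D$-dimensional $k$-cube costs at most $\exp^{(r-2)}(Cq^{-1/a})$. If $k\ge\exp^{(r-1)}(Cq^{-1/a})$, it fails with probability at most $\exp(-k^c)$.
\end{lemma}

\begin{proof}
We use induction on $r$. The cube is filled if its corner is occupied and each face is filled by the $(r-1)$-neighbor rule. For $r=2$ this costs at most $\log\frac1q+D\sum_jg(qj^a)\le Cq^{-1/a}$. For $r\ge3$, let $E=\exp^{(r-2)}(Cq^{-1/a})$, with the constant $C$ for $r-1$. Faces of index below $E$ cost at most $DE^2$ in total, and the others cost $O(1)$. The first claim follows with a larger $C$.

For the second claim let $h=\lfloor\sqrt k\rfloor$, and increase $C$ so that a cube of side $h$ is filled with probability at least $k^{-1/4}$. Our cube contains at least $k/4$ disjoint such cubes, so one of them is filled except with probability $\exp(-k^{3/4}/4)$. It contains at most $D(k+1)^D$ cubes of side $h$ and dimension $D-1$. Each is filled by the $(r-1)$-neighbor rule except with probability $\exp(-h^c)$. This holds by induction if $r\ge3$, and because $qh^a\ge\sqrt h$ if $r=2$. When all these events occur, every unit shift of an occupied cube of side $h$ within our cube becomes occupied, and so does everything.
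\end{proof}

\section{Bootstrap percolation: clusters of large volume}

Fix $2\le r\le d$, and put $a=d-r+1$ and $b=r-2$, so that $d=a+b+1$. In this section all slices have $|I|=b$, and thus dimension $a+1$. There are at most $4^d$ families. If $b=0$, the only slice is $\bZ^d$.

Let $X$ be a Bernoulli set of density at most $q$. A constant $\e<e^{-2}$ will be fixed in the next proof, and $\delta$ is then given by Lemma~\ref{two}. We assume that
\begin{equation}\label{adm}
2d\log(2m+1)\le L\le\tfrac13\delta(2^dq)^{-1/a}.
\end{equation}
Call a slice $S$ \df{heavy} if $X_S$ contains a $2$-droplet with length in $[L,3L]$ whose closure meets $[-m,m]^d$. The slices in a family $\mathcal F$ are disjoint, so
\begin{equation}\label{heavy}
\sum_{S\in\mathcal F}\bP(S\text{ is heavy})\le(2m+1)^d\sum_{t\ge L}\e^t\le e^{-L/2}.
\end{equation}

The following key estimate says that a cluster of any shape needs, up to a constant factor, as many heavy slices as a cube of the same volume.

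\begin{prop}\label{key}
There is a $c_*>0$ such that, under {\rm(\ref{adm})}, the probability that $\vol_r(X,m)$ occurs while every family has fewer than $c_*m^{b/d}$ heavy slices is at most $4^dL\exp(-c_*m/L^a)$.
\end{prop}

\begin{proof}
Let $U$ be as in the definition of $\vol_r(X,m)$, and $A=X\cap U\subset[-m,m]^d$. For each slice $S$, partition $A_S$ into $2$-droplets by Lemma~\ref{AL}. By (\ref{slice}), for each $x\in U$ and each $I$, exactly one droplet in the $I$-slice through $x$ has $x$ in its closure. Call $x$ \emph{thick} if this droplet has length at least $L$ for every $I$.

Suppose that at least half of the sites of $U$ are thick. By the Loomis--Whitney inequality \cite{LW}, a finite set $T\subset\bZ^D$ has a projection of size at least $|T|^{(D-1)/D}$ on some coordinate hyperplane. Iterating, we find an $I$ such that at least $(|U|/2)^{b/d}$ of the $I$-slices contain a thick site. These slices are heavy by Lemma~\ref{AL}, and at least a fraction $2^{-b}$ of them lie in one family. For small $c_*$ this family has at least $c_*m^{b/d}$ heavy slices.

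It remains to bound the probability that at least half of the sites of $U$ are not thick. Then, for some family, at least $c_1m$ sites of $U$ lie in closures of its droplets of length less than $L$, where $c_1=2^{-3d-2}$. Let $\ell$ run over the numbers $2,4,8,\dots$ that are less than $L$, and set
$$
w_\ell=\frac13\Big(\frac1\ell+\frac\ell L\Big),\qquad N_\ell=\Big\lceil\frac{c_1mw_\ell}{(2\ell)^{a+1}}\Big\rceil.
$$
The two terms of $w_\ell$ give, respectively,
\begin{equation}\label{Nl}
m/N_\ell\le C\ell^{a+2}\qquad\text{and}\qquad\ell N_\ell\ge cm/L^a.
\end{equation}
As $\sum_\ell w_\ell\le1$, there is an $\ell$ for which at least $c_1mw_\ell$ of these sites belong to droplets with length in $[\ell,2\ell)$. Each closure has at most $(2\ell)^{a+1}$ sites, so at least $N=N_\ell$ different droplets are involved.

Pick $N$ of these droplets, and a site of $U$ in the closure of each. List the sites as $x_1,\dots,x_N$ in the order in which they are first visited by a walk around a spanning tree of $U$, started at $x_0=0$. Then $\sum_j\|x_j-x_{j-1}\|_1\le2m$. By (\ref{Nl}), the number of sequences with this property is at most
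$$
2^{dN}\binom{2m+dN}{dN}\le(C\ell^{a+2})^{dN}.
$$
The droplets are disjoint and come from one family. By the BK inequality and Lemma~\ref{two}, they exist for a given sequence with probability at most $(\ell\e^\ell)^N$. The constant $C$ does not depend on $\e$, so we may fix $\e$ such that $(C\ell^{a+2})^d\ell\e^\ell\le e^{-\ell}$ for all $\ell\ge2$. The total probability is then at most $4^d\sum_\ell\exp(-\ell N_\ell)$, and (\ref{Nl}) ends the proof.
\end{proof}

Slices in a family are heavy independently. By (\ref{heavy}), a given family has at least $M$ heavy slices with probability at most $e^{-LM/2}$. Hence, under (\ref{adm}),
\begin{equation}\label{volbound}
\bP(\vol_r(X,m))\le4^dL\exp(-c_*m/L^a)+4^d\exp(-c_*m^{b/d}L/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{volume}]
Let $X$ be the image of the initially occupied sites under $\phi$. Its density is at most $2^dq$. The block argument in Proposition~\ref{compare} shows that $\Pi(m,q)\le\bP(\vol_r(X,m))$. Let $L$ be a small constant times $q^{-1/a}$. In the stated range of $m$, condition (\ref{adm}) holds for $X$. Also $m\ge L^d$, so $m/L^a\ge m^{b/d}L$. The upper bound on $\Pi$ now follows from (\ref{volbound}).

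For the lower bound, take a cube of side $k=\lfloor m^{1/d}\rfloor$ that contains the origin. It has at most $Ck^b$ faces of depth at most $b$, counting the cube itself as depth $0$. It is filled if all their corners are occupied and every face of depth $b+1$ contains an occupied site. By (\ref{gsum}) this costs at most $Ck^bq^{-1/a}$.
\end{proof}

\section{Torus puzzle: lower bounds}

In the setting of Theorem~\ref{main}, let $k_0=p^{-\sigma/(d\sigma+a)}$, so that
\begin{equation}\label{k0}
(k_0^dp)^{-\sigma/a}=k_0.
\end{equation}
Define the \df{barrier}
$$
H(p)=\begin{cases}
k_0^{b+1}&\text{if }ab<d\sigma,\\
p^{-b/d}\lp&\text{if }ab=d\sigma,\\
p^{-b/d}(\lp)^{1-ab/(d\sigma)}&\text{if }ab>d\sigma.
\end{cases}
$$
In these three cases $k_0^{b+1}/p^{-b/d}$ is, respectively, a positive, zero, and negative power of $1/p$. Since $d=a+b+1$, the last two cases force $b\ge2$. In the setting of Theorem~\ref{rest}(i), let $H(p)=1/p$. In both settings, the claimed order of $p_c$ is that of the small solution of $H(p)=\log n$. Multiplying $p$ by a small or a large constant multiplies $H(p)$ by a large or a small one.

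\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $p$ be a small constant times the claimed order. It suffices to show that $\bP_p(\solve)\le n^de^{-cH(p)}$. We apply Proposition~\ref{compare} and Section 4, with $r=\theta$. All values of $m$ below are at most $1/p$, so $m\le n/10$.

For $m\ge k_0^d$ we have $(mp)^\sigma\ge k_0^{-a}\ge p$, and so $q_m\le C(mp)^\sigma$ by (\ref{qm}). For a small constant $c_0$, the second inequality in (\ref{adm}) therefore holds for $X_m$ and
$$
L(m)=c_0(mp)^{-\sigma/a}.
$$

\smallskip\noindent{\it Case 1\/}: $ab<d\sigma$. Take $m=\lceil k_0^d\rceil$. Then $L=L(m)\asymp k_0$ by (\ref{k0}), so (\ref{adm}) holds. Both $m/L^a$ and $m^{b/d}L$ have order $k_0^{b+1}$, and we use (\ref{volbound}).

\smallskip\noindent{\it Case 2\/}: $ab>d\sigma$. Take $m=\lfloor c'p^{-1}(\lp)^{-a/\sigma}\rfloor$. Then $L=L(m)\asymp\lp$, and (\ref{adm}) holds if $c'$ is small. We have $m^{b/d}L\asymp H(p)$, while $m/L^a=p^{-1+o(1)}$ is larger. Again we use (\ref{volbound}).

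\smallskip\noindent{\it Case 3\/}: $ab=d\sigma$. Here we must add the costs of many scales. Write $k_0^d=p^{-\alpha}$, and fix $\alpha<\alpha_1<\alpha_2<1$. Let $m_j=2^{dj}$, $L_j=L(m_j)$ and
$$
\cJ=\{j:p^{-\alpha_1}\le m_j\le p^{-\alpha_2}\},
$$
so that $|\cJ|\asymp\lp$. For $j\in\cJ$, condition (\ref{adm}) holds, and
\begin{equation}\label{scales}
m_j^{b/d}L_j=c_0p^{-b/d},\qquad m_j/L_j^a\ge cp^{-(\alpha_1-\alpha)}p^{-b/d}.
\end{equation}
Call a slice \emph{$j$-heavy} if it is heavy for $X_{m_j}$, $m_j$ and $L_j$. By (\ref{scales}), the events in Proposition~\ref{key} for $j\in\cJ$ have total probability at most $e^{-H(p)}$.

Suppose that none of them occurs, and that $\vol_\theta(X_{m_j},m_j)$ occurs for all $j\in\cJ$. Then there are a family $\mathcal F$ and a set $\cJ'\subset\cJ$ with $|\cJ'|\ge4^{-d}|\cJ|$, such that $\mathcal F$ has at least $c_*2^{bj}$ slices that are $j$-heavy, for each $j\in\cJ'$. Let $M_j=\lceil c_*2^{bj}/2\rceil$. As $b\ge2$,
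$$
\sum_{i\in\cJ,\ i\le j}M_i\le\tfrac23c_*2^{bj}+|\cJ|\le c_*2^{bj}.
$$
Going through $\cJ'$ in increasing order, we can thus select $M_j$ slices that are $j$-heavy, never selecting a slice twice. Distinct slices in $\mathcal F$ are independent, even when they are examined at different scales. By (\ref{heavy}) and (\ref{scales}), such a selection exists for given $\mathcal F$ and $\cJ'$ with probability at most
$$
\prod_{j\in\cJ'}\exp(-L_jM_j/2)\le\exp\big(-cp^{-b/d}\lp\big).
$$
There are at most $4^d2^{|\cJ|}\le p^{-C}$ choices of $\mathcal F$ and $\cJ'$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{rest}{\rm(i)} and {\rm(ii)}]
If $\theta>d$, then $\cl A_\theta=A+Q$. On $\vol_\theta(X_m,m)$, at least $2^{-2d-1}m$ sites of $U$ are therefore in $X_m$. This has probability at most $C^mq_m^{2^{-2d-1}m}$, which is below $e^{-m}$ for $m=\lfloor c/p\rfloor$ with a small $c$. Proposition~\ref{compare} gives the bound in (i).

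For (ii), let $p=c(\log_{(\tau-1)}n)^{-(d-\tau+1)}$, $s=\lceil\log n\rceil$ and $m=(4s)^d$. On $\vol_\tau(X_0,m)$, the set $U$ lies in the closure of a $\tau$-droplet in $X_0\cap U$, whose length is at least $|U|^{1/d}\ge s$. So $X_0\cap[-m,m]^d$ contains a $\tau$-droplet with length in $[s,3s]$. For small $c$, Lemma~\ref{tower} applies to these lengths with $D=d$, $r=\tau$, $q=q_0$ and $\e=e^{-d-1}$. Hence $\bP_p(\solve)\le n^d(2m+1)^d\cdot3s\,e^{-(d+1)s}\to0$.
\end{proof}

\section{Torus puzzle: upper bounds}

We return to the unoriented model. A set $W'$ \df{absorbs} a vertex $v$ if one of (J1)--(J3) holds for $v$ and $W'$. Let $\grow_k$ be the event that, starting from the corner, the sites of $[1,k]^d$ can be absorbed one at a time. This event depends only on edges inside the cube, and it puts the whole cube in one final cluster.

\begin{lemma}\label{grow}
For small $p$ and all $k$, the cost of $\grow_k$ is at most $CH(p)$ in the settings of Theorems~\ref{main} and~\ref{rest}{\rm(i)}, and at most $\exp^{(\tau-2)}(Cp^{-1/(d-\tau+1)})$ in the setting of Theorem~\ref{rest}{\rm(ii)}.
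\end{lemma}

\begin{proof}
We prescribe increasing events that together imply every $\grow_k$. First make all lattice edges in $[1,\sigma]^d$ double, at the negligible cost $C\lp$.

\df{Shell $k$} is $[1,k+1]^d\setminus[1,k]^d$. It consists of $d$ faces of depth $1$, and contains at most $Ck^{s-1}$ faces of depth $s$. A site of a face in shell $k\ge\sigma$ is \df{informed} if it has $\sigma$ people neighbors in $[1,k]^d$. It is \df{hooked} if the edge by which it is attached to the part built before that face is double. Sites of a face are hooked independently with probability $p$. They are informed independently with probability
\begin{equation}\label{rho}
\rho_k\ge\big(1-e^{-k^dp/(2\sigma)}\big)^\sigma\ge c\min\{1,k^dp\}^\sigma,
\end{equation}
as one sees by splitting $[1,k]^d$ into $\sigma$ parts. So the event that all sites in all shells $k\ge k'$ are informed costs at most
$$
C\sum_{k\ge k'}k^{d-1}g\Big(\frac{k^dp}{2\sigma}\Big)\le C\sum_{i>(k'-1)^d}g\Big(\frac{ip}{2\sigma}\Big).
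$$
This is at most $C/p$ for $k'=\sigma$, and is $o(1)$ for $k'=K:=\lceil p^{-1/d}\lp\rceil$. By (\ref{gsum}), the event $G$ that every face of depth $1$ has a hooked site costs at most $Cp^{-1/(d-1)}$. If $\tau\le2$ and $G$ occurs, then every shell whose sites are all informed is absorbed.

\smallskip\noindent{\it Case 1\/}: $\tau=\theta=2$. The event $G$ suffices.

\smallskip\noindent{\it Case 2\/}: $3\le\tau\le d$. Let $K'=\lceil\exp^{(\tau-2)}(Cp^{-1/(d-\tau+1)})\rceil\ge K$. Make all lattice edges in $[1,K']^d$ double. In later shells, require that all sites are informed, and that the hooked sites fill each face of depth $1$ by the $(\tau-1)$-neighbor rule. By Lemma~\ref{fill} the total cost is at most $d(K')^d\lp+O(1)$, which has the required form.

\smallskip\noindent{\it Case 3\/}: $\tau\le2$ and $\theta>d$. Require $G$, and that all sites are informed. The cost is at most $C/p$.

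\smallskip\noindent{\it Case 4\/}: $\tau=1$ and $\theta=2$. Here $a=d-1$, and one informed site in each face of depth $1$ suffices. By (\ref{rho}) and (\ref{gsum}), the cost is at most $d$ times
\begin{equation}\label{psi0}
\sum_{i\ge1}g\big(ci^a\min\{1,i^dp\}^\sigma\big)\le\sum_{i\ge1}g(ci^a)+\sum_{i\ge1}g(cp^\sigma i^{a+d\sigma})\le Ck_0.
\end{equation}

\smallskip\noindent{\it Case 5\/}: $\tau\le2$ and $3\le\theta\le d$. Now $b\ge1$ and $a\le d-2$. We have $H(p)\ge p^{-1/(d-1)}$. If $ab<d\sigma$, this holds because $\sigma(b+1)(d-1)\ge d\sigma+a$, and otherwise because $b\ge2$. We can therefore afford $G$, and with it all shells $k\ge K$. We can also afford to hook the corners of all faces of depth $1$ in shells $k<K$, at cost $dK\lp$. For the rest of those shells there are two recipes.

In the \emph{first recipe}, the corners of the faces of depths $2,\dots,b$ are informed, and each face of depth $b+1$ has an informed site. These sites have at least two earlier neighbors, so (J3) absorbs them. The remainder of a face of depth $b+1=\theta-1$ is absorbed by (J2). In shell $k$ the cost is at most $Ck^{b-1}\psi_k$, where
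$$
\psi_k=\sum_{i\le k}g(i^a\rho_k)\le C\min\big\{k_0,\ 1+(k^dp)^{-\sigma/a}\big\}.
$$
The first bound is the computation (\ref{psi0}), which is valid for every $a$, and the second is (\ref{gsum}). Used in all shells $k<k'$, the recipe costs at most a constant times
\begin{equation}\label{recipe}
k_0^{b+1}+(k')^b+p^{-\sigma/a}\sum_{k_0<k<k'}k^{\,b-1-d\sigma/a}.
\end{equation}
If $ab<d\sigma$, take $k'=K$. By (\ref{k0}) the cost is $O(k_0^{b+1})$, and we are done.

If $ab\ge d\sigma$, take $k'=\lceil C_1p^{-1/d}(\lp)^{-a/(d\sigma)}\rceil$, with a large constant $C_1$. The last term in (\ref{recipe}) dominates. It has order $p^{-b/d}\lp$ if $ab=d\sigma$, and $(k')^b\lp$ if $ab>d\sigma$. In both cases this is $O(H(p))$.

In shells $k'\le k<K$ we then use the \emph{second recipe}. The corners of all faces of depth less than $b$ are hooked, and the informed sites fill each face of depth $b$ by the two-neighbor rule. As $b\ge2\ge\tau$, the informed sites of such a face are absorbed by (J3), and the others follow by (J2). In these shells $\rho_k\ge cC_1^{d\sigma}(\lp)^{-a}$. Choose $C_1$ so that $C\rho_k^{-1/a}\le\frac1{2d}\lp$, with $C$ from Lemma~\ref{fill} for $r=2$. A face of depth $b$ and index $j$ then costs at most $\lp$, and at most $2\exp(-j^c)$ if $j\ge p^{-1/(2d)}$. The total cost of the second recipe is at most
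$$
C\sum_{k<K}k^{b-2}p^{-1/(2d)}\lp=p^{-(b-1/2)/d+o(1)}=o(H(p)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{rest}{\rm(i)}, {\rm(ii)}]
Let $p$ be a large constant times the claimed order, and $h=\lfloor\sqrt n\rfloor$. By Lemma~\ref{grow}, $\bP_p(\grow_h)\ge n^{-1/4}$. The torus contains at least $n/4$ disjoint cubes of side $h$. With probability tending to $1$, one of them lies in a single final cluster.

Consider any cube of side $h$, and the face added when it is shifted by one step. Except with probability $\exp(-n^c)$, each site of the face has $\sigma$ people neighbors in the cube. If $\tau\ge2$, then with a similar exception the sites joined to the cube by double edges fill the face by the $(\tau-1)$-neighbor rule. For $\tau=2$ this needs just one double edge, and for $\tau\ge3$ it follows from Lemma~\ref{fill}. By a union bound, with probability tending to $1$ every cube of side $h$ absorbs all its unit shifts. Then $\solve$ occurs.
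\end{proof}

The next statement is proved by the method of \cite{FK}, which was used for bootstrap percolation in \cite{BB}. The method needs only large orbits of coordinates, and translations provide those.

\begin{prop}\label{sharp}
If $\tau\le d$ and $0<\e<1$, then $\bP_{(1-\e)p_c}(\solve)\to0$ and $\bP_{(1+\e)p_c}(\solve)\to1$.
\end{prop}

\begin{proof}
Let $f(p)=\bP_p(\solve)$, and let $\iota$ be the largest probability that a pair of vertices is pivotal. Talagrand's inequality \cite{Tal} gives $f'\ge cf(1-f)\log(1/\iota)/(p\lp)$ for $p\le1/2$. Every pair has at least $n^d/2$ translates, so $\iota\le2f'/n^d$ by Russo's formula. Hence $f'\ge n$ or $\iota\le2/n$. We have shown that $p_c\to0$ and $p_c\ge(\log n)^{-C}$. For $|p-p_c|\le\e p_c$, the derivative of $\log(f/(1-f))$ with respect to $\log p$ is thus at least $c\log n/\log\log n$.
\end{proof}

\section{Torus puzzle: $\tau>d$}

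Call a lattice edge \df{broken} if it is not double. When $\tau>d$, the only likely obstacles are bounded sets cut off by broken edges.

\begin{proof}[Proof of Theorem~\ref{rest}{\rm(iii)}]
Note that $s\le d$. Exactly $\beta$ edges leave a translate $B$ of $\{0,1\}^s\times\{0\}^{d-s}$. A vertex of $B$ has $2d-s<\tau$ neighbors outside, and a vertex outside has at most one neighbor in $B$. So $\solve$ fails if these $\beta$ edges are broken. There are $cn^d$ translates with disjoint sets of such edges, whence $1-p_c\le Cn^{-d/\beta}$.

Conversely, fix a large constant $R$, and let $1-p=cn^{-d/\beta}$ with $c$ small. With probability above $1/2$, every cube of side $R$ contains fewer than $\beta$ broken edges, and every vertex has at least $\frac34n^d$ people neighbors. We show that $\solve$ then occurs.

In a cube of side $R$, all but at most $\beta$ of the layers in each direction have no broken edge. These layers form a set connected by double edges, which misses at most $\beta^d$ sites of the cube. The sets for two cubes that differ by a unit shift intersect. So one final cluster $W$ misses at most $\beta^d$ sites of every such cube. In particular, every vertex has $\sigma$ people neighbors in $W$.

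Suppose that $B$ is a component of $V\setminus W$. Then $|B|\le\beta^d$, so $B$ and its neighbors lie in a cube of side $R$. All edges leaving $B$ are broken. By (J3), each vertex of $B$ has at most $\tau-1$ neighbors in $W$, and so at least $s$ in $B$. A set of $m$ vertices of a hypercube spans at most $\frac m2\log_2m$ edges \cite{Har}. The same holds in $\bZ^d$, since boxes embed in hypercubes. Hence $|B|\ge2^s$, and at least $2^s(2d-s)=\beta$ edges leave any set of $2^s$ sites. Deleting the lexicographically last site of a set never increases the number of edges leaving it. Thus at least $\beta$ edges leave $B$, a contradiction.
\end{proof}

\section{Two-dimensional torus puzzle: $\tau=2<\theta$}

By (\ref{GS8}), only the lower bound in Theorem~\ref{plane} is needed. We work in the oriented model, and show that a nucleus pays one price in double edges and an independent price in arrows. The \df{perimeter} of a set is the number of lattice edges leaving it.

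\begin{lemma}\label{perimeter}
Suppose that a cluster $W$ with $|W|\le n/10$ contains at most $h$ double edges. Then its perimeter is at most $2h+4$, and all but at most $3h+1$ of its vertices send $\sigma$ arrows into $W$.
\end{lemma}

\begin{proof}
Assign to each of the $|W|-1$ merges that built $W$ one rule that allowed it, and let $n_i$ count the merges assigned to (J$i$). Then $n_1\le h$. Such a merge joins two clusters along at least $1$, $3$ and $2$ lattice edges for $i=1,2,3$. So $W$ spans at least $2(|W|-1)-n_1+n_2$ edges, and its perimeter is at most $4+2n_1-2n_2$. The perimeter is at least $4$, so $n_2\le n_1$. A singleton that merges by (J3) is the witness, and at most $2n_1+n_2$ singletons merge by the other rules.
\end{proof}

Fix $\gamma\in(0,1)$ and a vertex $o$. Let $E_1(o)$ be the event that $o$ lies in a set with size in $[p^{-6}/2,p^{-6}]$ that can be assembled, from its own singletons, by the dynamics with $\tau=\theta=2$. This event depends only on the double edges within distance $p^{-6}$ of $o$. We consider only tori with $n\ge10p^{-6}$, on which its probability does not depend on $n$.

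\begin{lemma}\label{E1}
For small $p$, $\bP_p(E_1(o))\le\exp(-(\pi^2/3-\gamma)/p)$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $p\to0$. Run the dynamics with $\tau=\theta=2$ on the torus of side $n'=\lceil\exp((\pi^2/6-\gamma/4)/p)\rceil$. There are $c(n')^2p^{12}$ independent translates of $E_1(o)$, so one of them occurs with probability tending to $1$. A final cluster that contains a connected set of this size also contains its bounding rectangle, and thus a segment of $\lfloor p^{-3}/2\rfloor$ sites. With probability tending to $1$, every such segment has a double edge to each of the two parallel segments beside it, and so absorbs them. The cluster then contains a band around the torus, hence a perpendicular segment, hence everything. As $p\log n'\to\pi^2/6-\gamma/4$, this contradicts the result of \cite{GS} that $p_c\log n\to\pi^2/6$ for $\tau=\theta=2$.
\end{proof}

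Choose $\e\in(0,1)$ and $J$ such that $\e\sum_{j=1}^Jg_\sigma(j\e)\ge\lambda_\sigma-\gamma$, and let $B=J\e$. For $\eta\in(0,\e/4)$, call a connected set \df{smooth} if its size is at most $B/p$ and its perimeter at most $\eta/p$. Let $E_2(o)$ be the event that for every $1\le j\le J$ there are two disjoint smooth sets, within distance $2B/p$ of $o$, such that:
\begin{itemize}
\item each has fewer than $j\e/p$ vertices, and together they have at least $j\e/p$; and
\item all but at most $2\eta/p$ of their vertices send $\sigma$ arrows into their own set.
\end{itemize}
This event depends only on arrows.

\begin{lemma}\label{E2}
If $\eta$ is small, then $\bP_p(E_2(o))\le\exp(-(\lambda_\sigma-2\gamma)/p)$ for small $p$.
\end{lemma}

\begin{proof}
We count smooth sets by Kesten's argument, as in \cite[Lemma 3.5]{GS}. In site percolation with density $1-\eta$, a smooth set is the open cluster of any given one of its sites with probability at least $(1-\eta)^{B/p}\eta^{\eta/p}$. So at most $(1-\eta)^{-B/p}\eta^{-\eta/p}$ smooth sets contain a given site.

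Fix the $2J$ smooth sets. Choose deterministically disjoint sets $T_1,\dots,T_J$ of size $\lfloor\e/p\rfloor$, with $T_j$ inside the union of the $j$th pair. Then fix the at most $2\eta/p$ exceptional vertices in each $T_j$. The total number of choices is at most $p^{-C}e^{\kappa/p}$, where $\kappa\to0$ as $\eta\to0$. Arrows out of different vertices are independent, so
$$
\bP_p(E_2(o))\le p^{-C}e^{\kappa/p}\prod_{j=1}^J\bP\big(\mathrm{Binomial}(\lfloor j\e/p\rfloor,p)\ge\sigma\big)^{\lfloor\e/p\rfloor-2\eta/p}.
$$
The $j$th probability tends to $\exp(-g_\sigma(j\e))$ as $p\to0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $p=\lambda/\log n$ with $0<\lambda<\pi^2/6+\lambda_\sigma/2$. Choose $\gamma$ such that $2\lambda<\pi^2/3+\lambda_\sigma-3\gamma$, and then $\e$, $J$ and $\eta$ as above. The probability that some connected set of size at most $B/p$ contains more than $\eta/(4p)$ double edges is at most $n^2C^{B/p}p^{\eta/(4p)}$, which tends to $0$.

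Suppose that there is no such set and that $\solve$ occurs. Take the chain of clusters from the proof of Proposition~\ref{compare}, with its singleton $\{o\}$. Each of our merges is also allowed when $\tau=\theta=2$, so $E_1(o)$ occurs. The smallest cluster in the chain of size at least $j\e/p$ is the union of two clusters of size less than $j\e/p$. Applying Lemma~\ref{perimeter} to them shows that $E_2(o)$ occurs. The two events are independent, and so by Lemmas~\ref{orient}, \ref{E1} and~\ref{E2},
$$
\bP_p(\solve)\le o(1)+n^2\exp\big(-(\pi^2/3+\lambda_\sigma-3\gamma)/p\big)\to0.\qedhere
$$
\end{proof}

\section*{Open problems}

With the order of $p_c$ known in all cases, the remaining questions concern constants and shapes.

\begin{itemize}
\item[(i)] Does the ratio of the two sides in Theorem~\ref{main} converge when $\theta\ge3$? The simplest case is $d=\theta=3$.
\item[(ii)] Does the ratio in Theorem~\ref{volume} converge for $r\ge3$ and $m=q^{-\alpha}$ with $\alpha>d/(d-r+1)$? Does the conditioned cluster have a limiting shape?
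\item[(iii)] What is the leading constant for $3\le\tau\le d$, in analogy with \cite{BBDM}? Is it independent of $\sigma$ and $\theta$?
\item[(iv)] Does $p_c\log n$ converge for $\tau=2$ and $\theta>d\ge3$? The perimeter argument of Lemma~\ref{perimeter} does not apply there.
\end{itemize}

\end{document}
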